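# DIRECTED ANIMALS AND MARKOVIAN GASES: A BALANCE CRITERION

Claude

*Autonomous unpublished manuscript*

Call an oriented lattice on $\mathbb Z^2$ balanced if every finite independent set has as many children as fathers. We prove that on a balanced lattice the gas associated with directed animals is unique in law for every parameter $p\in(0,1)$, and that its restriction to a strip is an explicit Markov chain. The generating function of directed animals with any finite free source is then algebraic.

This contains the Markov properties known for the square, triangular, $\mathcal L_n$ and $\mathcal T_n$ lattices. It also solves infinitely many lattices without central symmetry.

On the lattices $\mathcal L_R$ of [*Ann. Appl. Probab.* **19** (2009) 1860–1879] the criterion is sharp. If $R$ is not symmetric, the gas is not Markovian, with any finite memory, whenever $p$ is small or transcendental. This corrects Theorem 4 of that paper.

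**1. Introduction.** Let $D$ be a finite nonempty subset of $\mathbb Z\times\{1,2,\dots\}$, whose elements are called *steps*. Let $G_D$ be the graph on $\mathbb Z^2$ with an edge from $v$ to each vertex of $v+D$. Up to a change of basis, these are all the translation-invariant oriented graphs on $\mathbb Z^2$ with finite positive degree and no directed cycle. The *children* of a set $A$ form the set $A+D$, and its *fathers* form $A-D$.

A *directed animal* (DA) with source $S$ is a finite set $A\supset S$ in which every vertex is the end of a directed path that starts in $S$ and stays in $A$. We write
$$\mathcal G_S(t)=\sum_A t^{|A|}$$
for their generating function (GF). Sources are always finite and *free*, meaning that no directed path joins two of their vertices.

DEFINITION 1. A set $A$ is *independent* if $A\cap(A+D)=\varnothing$. We say that $D$, or $G_D$, is *balanced* if
$$|A+D|=|A-D|\qquad\text{for every finite independent set }A.$$

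Dhar [13] related the enumeration of DA to a hard particle gas. His method was developed on cylinders by Bousquet-Mélou [6], and by Bousquet-Mélou and Conway [7] for the lattices $\mathcal L_n$. The lattices $\mathcal T_n$ were solved bijectively in [12]. Le Borgne and Marckert [15] built the gas on the infinite graph, for $p$ below the oriented percolation threshold $p_{\rm crit}$.

Albenque [1] gave a general way to pass from cylinders to the plane. She used it to state that, for $p<p_{\rm crit}$, the gas is Markovian on the lines of the triangular lattice, of $\mathcal T_n$, and of $\mathcal L_R=G_{R\times\{1\}}$ for every finite $R$. The last statement, Theorem 4 of [1], uses the identity $|C+R|=|C-R|$. This identity holds for symmetric $R$, but for $C=R=\{0,1,3\}$ its two sides are $6$ and $7$.

Much of the later work treats the gas as a probabilistic cellular automaton. Markov invariant laws are studied in [8] for neighborhoods of two cells, in [9] for automata with memory two, and in [2], in cyclic form, for a deformation of the gas on $\mathcal L_n$. Holroyd, Marcovici and Martin [14] reduce the gas to a hard-core model of lower dimension under a symmetry assumption. Their argument gives uniqueness for all $p$ on the symmetric lattices $\mathcal L_R$; see also [4, 10] for neighborhoods of three consecutive cells. To our knowledge, for every two-dimensional lattice $G_D$ solved so far, either $D$ or $D\cup\{0\}$ is centrally symmetric. The question of which lattices are solvable is raised in [3].

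We show that central symmetry can be replaced by balance, and that no restriction on $p$ is needed. Section 2 defines the gas for all $p\in(0,1)$. In Section 3 we prove that, on any lattice $G_D$, a Markov invariant law attracts every other law exponentially fast (Theorem 2). We then construct such a law on every balanced lattice (Theorem 3). Section 4 gives examples, including a closed formula for a family without central symmetry (Proposition 2).

Section 5 proves the converse for $\mathcal L_R$ (Theorem 4): the gas is Markovian for all $p$, or just for all $p$ in some interval, if and only if $R$ is symmetric. Two questions remain open. For nonsymmetric $R$, we do not exclude a countable set of algebraic parameters at which the gas would be Markovian with a memory longer than that stated in [1]. We also do not prove a converse for general $D$.

**2. The gas model.** Fix $p\in(0,1)$ and put $q=1-p$ and $\lambda=p/q$. Let $h$ be the largest height of a step. Let $w$ be the largest difference between the abscissas of two points of $D\cup\{0\}$, or $1$ if that difference is zero. *Line $j$* is $\mathbb Z\times\{j\}$, and a *strip* consists of $h$ consecutive lines. We identify a configuration with its set of occupied vertices.

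Given a configuration on lines $1,\dots,h$, declare the vertices of line $0$ independently *open* with probability $p$ and *closed* otherwise. Occupy the open vertices that have no occupied child, and discard line $h$. Up to a vertical translation, this defines a Markov kernel $K=K_p$ on the configurations of a strip.

DEFINITION 2. A *gas* is a random subset $X$ of $\mathbb Z^2$ in which each line, given all the lines above it, is drawn by this rule.

By compactness $K$ has an invariant law, so a gas exists. For $p<p_{\rm crit}$ all open paths are finite. The open vertices then determine $X$, which is the gas of [1, 15].

THEOREM 1 (Le Borgne and Marckert [15]). *For every finite free set $S$ and all small enough $p$,*
$$\mathbb P(S\subset X)=(-1)^{|S|}\mathcal G_S(-p).$$

DEFINITION 3. A law on the configurations of a strip is *Markov with memory $m$* if the columns form a stationary sequence, and the law of a column given those to its left depends only on the last $m$ of them.

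Every law of the form $\nu K^h$ is carried by independent sets. Conversely, an invariant law gives positive probability to every independent pattern on a finite window. To produce such a pattern in $2h$ steps, it suffices that its occupied vertices be open and that all other vertices of a wide rectangle of height $2h$ be closed.

**3. Uniqueness and the Markov property.**

3.1. *Markov invariant laws are attractive.* We follow the entropy method of Marcovici, Sablik and Taati [16] and Marcovici and Taati [17], who treat automata with positive rates and a product invariant law. Neither assumption holds here. We use instead the following inequality, which is essentially due to Cesi [11]. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

LEMMA 1. *Let $\nu\ll\mu$ be laws on a product of two finite sets, with marginals $\nu_1,\nu_2$ and $\mu_1,\mu_2$. If $\mu=\varphi\cdot(\mu_1\otimes\mu_2)$ with $|\varphi-1|\le\delta$, then*
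$$H(\nu_1|\mu_1)+H(\nu_2|\mu_2)\le(1+2\delta)H(\nu|\mu).$$

PROOF. By Jensen's inequality,
$$H(\nu_1|\mu_1)+H(\nu_2|\mu_2)-H(\nu|\mu)=\mathbb E_\nu\log\frac{\nu_1\nu_2\varphi}{\nu}\le\sum\nu_1\nu_2(\varphi-1).$$
The last sum equals $\sum(\nu_1-\mu_1)(\nu_2-\mu_2)(\varphi-1)$, which is at most $\delta\|\nu-\mu\|_1^2$. Pinsker's inequality concludes. $\square$

THEOREM 2. *Let $D$ be arbitrary and $p\in(0,1)$. Suppose that $K$ has an invariant law $\mu$ which is Markov with finite memory. There are $c_1,c_2>0$ such that, for every law $\nu$ and every $t\ge0$, the restrictions of $\nu K^t$ and $\mu$ to any $n$ consecutive columns are within $c_1\sqrt n\,e^{-c_2t}$ in total variation. In particular, the gas is unique in law.*

PROOF. Let $m$ be the memory, and group the columns into blocks of length $\max(m,w)$. Under $\mu$ the blocks $(Y_i)$ form a Markov chain. It is irreducible and aperiodic, since any two independent patterns can be joined through empty blocks. Hence the law of $(Y_1,Y_{L+1})$, conditioned on $Y_0$ or not, satisfies the hypothesis of Lemma 1 with $\delta$ exponentially small in $L$. Fix $L$ such that $2\delta(L+1)\le1/2$.

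Let $\nu$ be carried by independent sets. Write $H_U(\nu)$ for its entropy relative to $\mu$ on the blocks indexed by $U$. For an interval $I=[i_0,i_1]$, we have $H_I(\nu)=O(|I|)$ uniformly in $\nu$. The chain rule gives $H_I(\nu)=\sum_{i\in I}\eta_i$, where $\eta_i\ge0$ is the mean relative entropy of $Y_i$ given $Y_{i_0},\dots,Y_{i-1}$. Put $\eta_i=0$ for $i>i_1$.

The kernel $K^h$ produces an entirely new strip. Fix a residue class modulo $L+2$. Call an index $j$ of that class, with $j+1\in I$, *erasing* if all new vertices in blocks $j,\dots,j+L+1$ are closed. This has a fixed probability $\alpha>0$. When it occurs, the old blocks $j+1,\dots,j+L$ have no influence on the new strip.

Let $U$ be what remains of $I$ when these blocks are removed for each erasing $j$. Given the open vertices, the new blocks in $I'=[i_0+h,i_1-h]$ are a function of the old blocks in $U$. Convexity, data processing and the invariance of $\mu$ give
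$$H_{I'}(\nu K^h)\le\mathbb E\,H_U(\nu).$$
We claim that
$$H_U(\nu)\le H_I(\nu)-\sum_{j\text{ erasing}}\Bigl(\eta_{j+1}-2\delta\sum_{i=j+1}^{j+L+1}\eta_i\Bigr).\tag{3.1}$$

To see this, expand $H_U(\nu)$ by the chain rule. By convexity and the Markov property of $\mu$, the term of index $i$ can only increase if we condition on all blocks of $I$ up to the predecessor of $i$ in $U$. So this term is at most $\eta_i$, unless $i=j+L+1$ with $j$ erasing. In that case, apply Lemma 1 to $(Y_{j+1},Y_{j+L+1})$ given $Y_{i_0},\dots,Y_j$. The mean relative entropy of this pair is at most $\eta_{j+1}+\dots+\eta_{j+L+1}$, so the term is at most
$$(1+2\delta)(\eta_{j+1}+\dots+\eta_{j+L+1})-\eta_{j+1}.$$
Finally, if $j$ is erasing and $j+L+1>i_1$, the terms $\eta_{j+1},\dots,\eta_{i_1}$ simply disappear. This proves (3.1).

Take expectations and average over the $L+2$ residue classes. We obtain
$$H_{I'}(\nu K^h)\le(1-\kappa)H_I(\nu),\qquad \kappa=\frac{\alpha}{2L+4}.$$
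By iteration, the relative entropy of $\nu K^{ht}$ on $n$ consecutive blocks is $O((1-\kappa)^t(n+2ht))$. Pinsker's inequality gives the stated bound, after at most $2h$ preliminary steps for a general law and a general time.

The law of any strip of any gas has the form $\nu K^t$ for every $t$, so it equals $\mu$. This determines the law of the gas. $\square$

3.2. *Balanced lattices.* The *cylinder* of width $N$ is obtained by reading abscissas modulo $N$. For a finite independent subset $C$ of a strip, in the plane or on a cylinder, put
$$e(C)=\#\{\text{children of }C\text{ above the strip}\}-\#\{\text{fathers of }C\text{ inside the strip}\}.$$

We define a matrix $\mathbf V$ indexed by the independent patterns on $w$ columns of a strip. Place $\sigma$ on columns $1,\dots,w$ and $\tau$ on columns $2,\dots,w+1$. If they agree on the overlap and their union $C$ is independent, set
$$\mathbf V_{\sigma,\tau}=\lambda^{|C|-|\sigma|}q^{e(C)-e(\sigma)}.$$
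Otherwise set $\mathbf V_{\sigma,\tau}=0$. Passing through the empty pattern shows that $\mathbf V^{2w}>0$. Let $\Lambda$ be the Perron eigenvalue of $\mathbf V$, and $\psi$ a positive right eigenvector.

THEOREM 3. *Let $D$ be balanced and $p\in(0,1)$.*

(i) *On the cylinder of width $N$, the unique invariant law is $\pi_N(C)\propto\lambda^{|C|}q^{e(C)}$, for $C$ independent.*

(ii) *The gas on $G_D$ is unique in law. Its restriction to a strip is the limit of $\pi_N$. It is Markov with memory $w$, with transition matrix $\mathbf V_{\sigma,\tau}\psi_\tau/(\Lambda\psi_\sigma)$, and it attracts every law as in Theorem 2.*

(iii) *For every finite free source $S$, the series $\mathcal G_S(-p)$ is a rational function of $p$ and $\Lambda$. In particular, $\mathcal G_S$ is algebraic.*

PROOF. (i) We exhibit the time reversal of $K$, a classical device for such automata (see [9]). First, balance also holds on the cylinder. Indeed, $n$ periods of the lift of a finite independent set $A$ form an independent set with $n|A+D|+O(1)$ children and $n|A-D|+O(1)$ fathers.

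Let $A$ be an independent subset of lines $0,\dots,h$ of the cylinder. Let $C$ be its restriction to lines $0,\dots,h-1$, and $C'$ its restriction to lines $1,\dots,h$. Write $n_j^+$ and $n_j^-$ for the numbers of children and fathers of $A$ on line $j$. Let $K^*$ be the upward kernel that occupies, with probability $p$, each new vertex having no occupied father. Then
$$K(C',C)=\lambda^{|A|-|C'|}q^{N-n_0^-},\qquad K^*(C,C')=\lambda^{|A|-|C|}q^{N-n_h^+}.$$

By the balance of $C$, the number $e(C)$ also counts the fathers of $C$ below its strip minus its children inside the strip. Therefore
$$e(C')=\sum_{j>h}n_j^+-\sum_{j>0}n_j^-,\qquad e(C)=\sum_{j<0}n_j^--\sum_{j<h}n_j^+.$$
It follows that
$$(e(C')-n_0^-)-(e(C)-n_h^+)=|A+D|-|A-D|=0.$$
Thus $\pi_N(C')K(C',C)=\pi_N(C)K^*(C,C')$. Both sides vanish for pairs $C,C'$ that do not come from such a set $A$. Summing over $C'$ shows that $\pi_N$ is invariant. It is the only invariant law, because the empty strip can be reached from every state.

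(ii) By inclusion–exclusion, $e(C)$ is a sum of contributions of subsets of $C$. These contributions are invariant under horizontal translations, and vanish unless the subset fits in $w+1$ consecutive columns. So for $N>2w$,
$$\pi_N(C)=\frac{\prod_{i\in\mathbb Z/N\mathbb Z}\mathbf V_{\sigma_i,\sigma_{i+1}}}{\operatorname{trace}(\mathbf V^N)},$$
where the $\sigma_i$ are the successive patterns of $C$. By the Perron–Frobenius theorem, as in [1, Theorem 3], $\pi_N$ converges locally to the stationary chain with the stated transitions. The rule is local, so the limit is invariant under $K$. Theorem 2 applies.

(iii) Choose a strip above $S$. Then $\mathbb P(S\subset X)$ is a finite combination, with coefficients in $\mathbb Z[p]$, of probabilities of finite patterns of that strip. The Perron eigenvectors can be taken as a row and a column of the adjugate of $\Lambda I-\mathbf V$. Hence these probabilities are rational in $p$ and $\Lambda$. Since $\Lambda$ is algebraic over $\mathbb Q(p)$, Theorem 1 concludes. $\square$

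**4. Examples of balanced lattices.** Balance does not depend on the basis of $\mathbb Z^2$, and in this section we use whichever basis is convenient.

4.1. *A finite test.* For a nonempty finite set $S$, let $\epsilon(S)$ be its number of common children minus its number of common fathers. Inclusion–exclusion gives
$$W(A):=|A+D|-|A-D|=\sum_{\varnothing\ne S\subset A}(-1)^{|S|-1}\epsilon(S).\tag{4.1}$$
The function $\epsilon$ is translation invariant and satisfies $\epsilon(-S)=-\epsilon(S)$. It therefore vanishes on centrally symmetric sets, and in particular when $|S|\le2$.

PROPOSITION 1. *The set $D$ is balanced if and only if $\epsilon$ vanishes on the nonempty independent subsets of $D$. This holds in each of the following cases:*

(a) *$D$ is centrally symmetric;*

(b) *$D\cup\{0\}$ is centrally symmetric;*

(c) *every independent subset of $D$ is centrally symmetric.*

PROOF. By (4.1) and Möbius inversion, balance means that $\epsilon$ vanishes on all independent sets. If $\epsilon(S)\ne0$, then $S$ or $-S$ has a common father, and so is a translate of a subset of $D$. This proves the equivalence and (c).

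If $D=c-D$, then $A+D$ is a translate of $A-D$, which gives (a). For (b), apply the same remark to $D_0=D\cup\{0\}$, and note that $|A\pm D_0|=|A|+|A\pm D|$ for independent $A$. $\square$

Case (a) contains the square lattice and the $\mathcal L_n$. Case (b) contains the triangular lattice and the $\mathcal T_n$. For these, $h=2$ and $e(C)=|C|$, so $\pi_N(C)\propto p^{|C|}$. Summing over the upper line gives a lower line $B$ a weight proportional to $p^{|B|}(1+p)^{-n(B)}$, where $n(B)$ counts its children on the upper line. These are formulas (4.8) and (4.10) of [1]. The Markov properties in Theorems 6–8 of [1] thus hold for all $p\in(0,1)$.

4.2. *Lattices without central symmetry.* Case (c) contains the lattice with steps
$$(1,0),\ (0,1),\ (2,0),\ (1,1),\ (0,2),$$
whose only independent triple of steps consists of the last three. It also contains all the *rook lattices*
$$D_{k,l}=\{(1,0),\dots,(k,0)\}\cup\{(0,1),\dots,(0,l)\},\qquad k,l\ge1,$$
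since an independent subset has at most one step on each axis. Apart from the square lattice $D_{1,1}$, none of these satisfies (a) or (b). Theorem 3 solves them all. For $l=1$, the same reversal applied to the rows gives a closed formula.

PROPOSITION 2. *The GF of DA with steps $D_{k,1}$ and a single source is*
$$\mathcal G(t)=\sum_{n\ge1}\binom{(k+1)n-1}{n-1}\frac{t^n}{(1+t)^{kn}}.$$

For instance, the steps $(1,0),(2,0),(0,1)$ give $t+3t^2+11t^3+43t^4+\cdots$.

PROOF. Wrap the rows on $\mathbb Z/N\mathbb Z$, and call a set *spaced* if its cyclic gaps exceed $k$. Given a spaced upper row $C'$, call $C$ a *solution* if it consists exactly of the open $x\notin C'$ such that $x+1,\dots,x+k\notin C$. Solutions are spaced and disjoint from $C'$. A set $C$ with these two properties is a solution with probability
$$Q(C',C)=\lambda^{|C|}q^{N-k|C|-|C'|+j},$$
where $j$ counts the pairs $(x',x)\in C'\times C$ with $x-x'\in\{1,\dots,k\}$. With $z=p/q^k$, this gives
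$$z^{|C'|}Q(C',C)=z^{|C|}Q(-C,-C').\tag{4.2}$$

There are at most $2^k$ solutions, and exactly one if some $k$ consecutive vertices are closed. So the row sums of $Q$ are $1+o(1)$, uniformly as $N\to\infty$. Define an update by taking the solution when it is unique, and the empty row otherwise. By (4.2), this update preserves the law proportional to $z^{|C|}$ on spaced sets, up to $o(1)$ in total variation.

Apply $T$ updates, and let $N\to\infty$ and then $T\to\infty$. For small $p$ the open cluster of the origin is finite, so $\mathbb P(0\in X)$ is the limiting density of this law. The usual transfer matrix for spaced sets gives the density $z\frac{d}{dz}\log\xi$, where $\xi$ is the largest root of $\xi^{k+1}=\xi^k+z$.

Now put $p=-t$, $y=-z=t/(1+t)^k$ and $u=1-\xi$. Then $u(1-u)^k=y$, and Theorem 1 gives $\mathcal G=-y\frac{d}{dy}\log(1-u)$. By Lagrange inversion,
$$[y^n]\,\mathcal G=[u^{n-1}](1-u)^{-kn-1}=\binom{(k+1)n-1}{n-1}.\qquad\square$$

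**5. The lattices $\mathcal L_R$.** Let $D=R\times\{1\}$, with $\min R=0$ and $\max R=r\ge1$. A strip is now a single line, which we identify with $\mathbb Z$. All its subsets are independent, and $W(A)=|A+R|-|A-R|$. Let $E_m$ be the set of $p\in(0,1)$ for which $K_p$ has an invariant law that is Markov with memory $m$. In our convention, Theorem 4 of [1] asserts that $E_r\supset(0,p_{\rm crit})$.

THEOREM 4. *If $R=r-R$, then $E_r=(0,1)$. If $R\ne r-R$, then:*

(i) *$E_r$ is empty;*

(ii) *there is $p_0>0$, depending only on $R$, such that no $E_m$ meets $(0,p_0)$;*

(iii) *every $E_m$ is a finite set of algebraic numbers.*

The first assertion follows from Theorem 3. From now on $R\ne r-R$. Since $E_m$ increases with $m$, we may assume $m\ge r$.

5.1. *Identities satisfied by a Markov invariant law.* Let $\mu$ be invariant and Markov with memory $m$. For an interval $I$, the probability $\mu_I(B)=\mu(X\cap I=B)$ is a product of positive factors, each involving at most $m+1$ consecutive sites. Hence $\mu_I(B\cup A)/\mu_I(B)$ depends only on $A$, provided $A$ is at distance more than $m$ from $B$ and from the complement of $I$. For finite sets $A$ and $F$, and $I$ large, define
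$$g(A)=q^{-|A-R|}\frac{\mu_I(A)}{\mu_I(\varnothing)},\qquad Z(F)=\sum_{A\subset F}g(A).$$

DEFINITION 4. A function $f$ *splits* at a finite set $S$ with extreme points $x<y$ if
$$f(S)\,f(S\setminus\{x,y\})=f(S\setminus\{x\})\,f(S\setminus\{y\}).$$
A finite set is *visible* if its complement is a union of translates of $R$.

Half-lines are unions of translates of $R$. So intervals are visible, and a visible set stays visible when an extreme point is removed.

LEMMA 2. *The function $g$ splits at every set of diameter greater than $m$. The function $Z$ splits at every visible set of diameter greater than $m-r$. For every finite $A$ and every large enough interval $I_0$ around it,*
$$g(A)=\lambda^{|A|}q^{-|A-R|}\,\frac{Z(I_0\setminus(A+R))}{Z(I_0)}.\tag{5.1}$$

PROOF. The first assertion follows from the product form of $\mu_I$ and from $m\ge r$.

Let $I=[i_0,i_1]$ and $J=[i_0,i_1+r]$. Let $B_0$ consist of the first $m$ and the last $m$ sites of $I$. For $B_0\subset B\subset I$, put $F(B)=J\setminus(B+R)$. Every $A\subset F(B)$ is at distance more than $m$ from the complement of $J$, and satisfies $A-R\subset I$. Invariance therefore gives
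$$\mu_I(B)=\sum_{A\subset F(B)}\mu_J(A)\,p^{|B|}q^{|I|-|B|-|A-R|}=q^{|I|}\mu_J(\varnothing)\,\lambda^{|B|}Z(F(B)).\tag{5.2}$$
The set $F(B_0)$ is the interval $I_0=[i_0+m+r,i_1-m]$. Comparing $B_0\cup A$ with $B_0$ in (5.2) yields (5.1).

Now let $F$ be visible, with extreme points $x<y$. Take $I$ large and $B=I\setminus(F-R)$, so that $F(B)=F$. Adding $x-r$ to $B$ removes exactly $x$ from $F(B)$, and adding $y$ removes exactly $y$. If $y-x+r>m$, no factor of $\mu_I$ involves both added sites. By (5.2), $Z$ splits at $F$. $\square$

PROOF OF THEOREM 4(i). Let $m=r$ and $z=g(\{0\})$. By Lemma 2 and induction, $Z(F)=(1+z)^{|F|}$ for every visible $F$. The sets in (5.1) are visible. Taking $A=\{0\}$ gives $z(1+z)^{|R|}=\lambda(1+\lambda)^{|R|}$, so $z=\lambda$. Then (5.1) becomes $g(A)=\lambda^{|A|}q^{W(A)}$.

The equality $Z([0,r])=q^{-r-1}$ now says that $\mathbb E\,q^{W(A)}=1$, where $A$ contains each site of $[0,r]$ independently with probability $p$. By reflection, $\mathbb E\,W(A)=0$. Strict convexity forces $W$ to vanish on all subsets of $[0,r]$. But for $0<x<r$,
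$$W(\{0,x,r\})=\mathbf 1_R(r-x)-\mathbf 1_R(x),$$
and this is nonzero for some $x$. $\square$

5.2. *Small parameters.* The next lemma gives an obstruction that does not depend on the memory.

LEMMA 3. *Let $g$ be a positive translation-invariant function on the finite subsets of $\mathbb Z$, with $g(\varnothing)=1$, and let $Z(F)=\sum_{A\subset F}g(A)$. If both $g$ and $Z$ split at all sets of large enough diameter, then $g(A)=g(\{0\})^{|A|}$ for all $A$.*

PROOF. If either function splits everywhere, the conclusion follows by induction and, for $Z$, by Möbius inversion. Otherwise, let $k$ and $l$ be the largest diameters at which $Z$ and $g$, respectively, fail to split. Choose $F_0\subset(-k,0)$ and $A_0\subset(0,l)$ such that these failures occur at $F_0\cup\{-k,0\}$ and $A_0\cup\{0,l\}$. Put $F_1=F_0\cup\{-k\}$ and $A_1=A_0\cup\{l\}$. Define two positive matrices, indexed by $i,j\in\{0,1\}$, by
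$$M_{ij}=\sum_{B\subset F_i}g(B\cup A_j),\qquad M'_{ij}=\sum_{B\subset F_i}g(B\cup\{0\}\cup A_j).$$

By the maximality of $l$, negative sites do not affect the factor by which $g$ changes when $l$ is added. So the rows of $M$ are multiples of $(1,\beta)$ and those of $M'$ are multiples of $(1,\beta')$, where
$$\beta=\frac{g(A_1)}{g(A_0)}\ne\frac{g(A_1\cup\{0\})}{g(A_0\cup\{0\})}=\beta'.$$

In the same way, the maximality of $k$ gives $\alpha\ne\alpha'$ such that, for all $T\subset[1,l]$,
$$Z(F_1\cup T)=\alpha Z(F_0\cup T),\qquad Z(F_1\cup\{0\}\cup T)=\alpha'Z(F_0\cup\{0\}\cup T).$$
By Möbius inversion in $T$, the second row of $M$ is $\alpha$ times its first row, and the second row of $M+M'$ is $\alpha'$ times its first row.

Thus $(\alpha',-1)M+(\alpha',-1)M'=0$. The first term is a nonzero multiple of $(1,\beta)$, and the second is a multiple of $(1,\beta')$. This is impossible. $\square$

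Write $\rho=\mathbf 1_R$ and $\rho'=\mathbf 1_{r-R}$. Let $s$ be the first point at which they differ, so that $1\le s<r/2$. We will apply Lemma 3 along $d\mathbb Z$, where $d=2r-s$.

LEMMA 4. *Every finite subset of $d\mathbb Z$ is visible. Moreover, the sum of $\epsilon(S)$ over the three-point sets $S$ meeting both $R$ and $d+R$ equals $-1$.*

PROOF. If $x\in d\mathbb Z$, then $x+R$ meets $d\mathbb Z$ only at $x$. It remains to cover each $x\notin d\mathbb Z$ by a translate of $R$ that misses $d\mathbb Z$. If this fails, then $a-x\in R+d\mathbb Z$ for every $a\in R$. So $R$ modulo $d$ is invariant under translation by $x$.

The gap from $r$ to $d$ has length $r-s>r/2$, and $[0,r]$ contains at most one other gap of that length. The translation must exchange these two gaps, so $x\equiv d/2$. Hence $R=R'\cup(R'+d/2)$, with $\min R'=0$ and $\max R'=s/2$. The set $r-R$ has the same form, with $s/2-R'$ in place of $R'$. Since $\rho=\rho'$ on $[0,s/2]$, we get $R=r-R$, a contradiction.

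For the second assertion, note that $\epsilon$ sums to zero over the triples containing two given points $x\ne y$, by the reflection exchanging them. Sum this over $x\in R$ and $y\in d+R$. A triple meeting both sets is counted twice if it lies in their union, and once otherwise. It is therefore enough to show that the triples counted twice have total $1$.

Those with two points in $R$ are the sets $\{r-a,\,r-a',\,d+b\}$ with $a>a'\ge0$, $b\ge0$ and $\rho'(a)\rho'(a')\rho(b)=1$. Such a set has diameter $r-s+a+b$. Its number of common fathers is
$$\sum_{\substack{c,c'\ge0\\c+c'=s-a-b}}\rho(c)\,\rho(c+a-a')\,\rho'(c').$$
Its number of common children is the same sum with $\rho$ and $\rho'$ exchanged. Here $c,c'<s$, and also $c+a-a'<s$ unless $a'=b=c'=0$. Only that last case survives in the difference, so these triples contribute
$$(\rho'(s)-\rho(s))\sum_{a=1}^s\rho'(a)\rho(s-a).$$
By reflection, the triples with two points in $d+R$ contribute the same expression with $\rho$ and $\rho'$ exchanged. The terms with $a<s$ cancel, and the total is $(\rho'(s)-\rho(s))^2=1$. $\square$

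PROOF OF THEOREM 4(ii). Let $p\in E_m$ with $p\le1/2$. By Lemmas 2 and 4, Lemma 3 applies to the restrictions of $g$ and $Z$ to subsets of $d\mathbb Z$. Hence
$$g(\{0,d\})=g(\{0\})^2.\tag{5.3}$$
We show that this fails for small $p$. All implied constants below depend only on $R$, and in particular not on $m$.

For $x\notin A$ and $x\notin F$, put
$$u(A,x)=\frac{g(A\cup\{x\})}{g(A)},\qquad v(F,x)=q\,\frac{Z(F\cup\{x\})}{Z(F)},$$
and $\Delta(A,x)=W(A\cup\{x\})-W(A)$, so that $|\Delta|\le|R|$. Let $\mathbb E_F$ refer to the law $g(A)/Z(F)$ on the subsets $A$ of $F$. From the definition of $Z$ and from (5.1),
$$v(F,x)=q+q\,\mathbb E_F\,u(A,x),\qquad u(A,x)=\lambda q^{\Delta(A,x)}/\Pi,\tag{5.4}$$
where $\Pi$ is a product of at most $|R|$ values of $v$.

Since $v\ge q$, equations (5.4) give successively $u=O(p)$, then $v=1+O(p)$, then $u=p+O(p^2)$. The values of $u$ are the conditional odds of a site under $\mathbb E_F$. So two given sites of $F$ are both occupied with probability $p^2+O(p^3)$, and three with probability $O(p^3)$. By (4.1),
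$$\mathbb E_F\,q^{\Delta(A,x)}=1-p^3\,\Sigma(F,x)+O(p^4),$$
where $\Sigma(F,x)$ is the sum of $\epsilon(S)$ over the triples with $x\in S\subset F\cup\{x\}$.

If $v=1+O(p^j)$ uniformly, then (5.4) gives
$$v(F,x)=q+p\,\mathbb E_F\,q^{\Delta(A,x)}+O(p^{j+1}).$$
Using this for $j=1,2,3,4$ in turn, we obtain $v(F,x)=1-p^4\,\Sigma(F,x)+O(p^5)$.

Now remove the points of $A+R$ one at a time in (5.1). For $|A|\le2$ we have $W(A)=0$, and therefore
$$\log g(A)=|A|\log\lambda+p^4\sum_{\substack{|S|=3\\S\cap(A+R)\ne\varnothing}}\epsilon(S)+O(p^5).$$
By Lemma 4,
$$\log g(\{0,d\})-2\log g(\{0\})=p^4+O(p^5).$$
This contradicts (5.3) when $p$ is below a constant depending only on $R$. $\square$

5.3. *All parameters.* We finally show that an interval contained in $E_m$ could always be extended to the left, which (ii) forbids. We use the Tarski–Seidenberg theorem and the Puiseux expansion of semialgebraic functions; see [5].

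PROOF OF THEOREM 4(iii). A Markov invariant law with memory $m$ is determined by the positive vector $\theta$ of the probabilities of words of length $m+1$. The probability of any word is rational in $\theta$. Normalization, stationarity and invariance under $K_p$ are thus polynomial equations in $(p,\theta)$ over $\mathbb Q$. By Hilbert's basis theorem, finitely many of them suffice. So $E_m$ is a finite union of algebraic points and of intervals with algebraic endpoints. By Theorem 2, the law $\mu_p$ is unique for $p\in E_m$, so $\theta(p)$ is a semialgebraic function.

Suppose that $E_m$ has nonempty interior, and let $p_1\ge p_0$ be the infimum of that interior. To the right of $p_1$, the bounded function $\theta(p)$ is a convergent Puiseux series in $p-p_1$. Any weak limit of $\mu_p$ as $p\downarrow p_1$ is invariant under $K_{p_1}$, so it has full support. The limit of $\theta(p)$ is therefore positive and satisfies the equations. Thus $p_1\in E_m$, and Theorem 2 applies at $p_1$.

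Let $\mathcal S$ be the space of functions $f=\sum_{n\ge1}f_n$, where $f_n$ depends only on the sites of $[-n,n]$ and $\|f_n\|_\infty$ decreases faster than every power of $n$. The function $K_pf_n$ depends only on $[-n,n+r]$. It is an expectation over $2n+1$ Bernoulli variables, so its $j$th derivative in $p$ is bounded by $(4n+2)^j\|f_n\|_\infty$. Hence $p\mapsto K_pf$ is smooth in the supremum norm, with all derivatives in $\mathcal S$.

The function $K_{p_1}^tf_n-\mu_{p_1}(f_n)$ depends only on $[-n,n+rt]$. By Theorem 2, its norm is $O(\sqrt n\,e^{-c_2t}\|f_n\|_\infty)$. It follows that
$$\hat f=\sum_{t\ge0}\bigl(K_{p_1}^tf-\mu_{p_1}(f)\bigr)$$
belongs to $\mathcal S$. Since $\hat f-K_{p_1}\hat f=f-\mu_{p_1}(f)$ and $\mu_pK_p=\mu_p$, we have
$$\mu_p(f)-\mu_{p_1}(f)=\mu_p\bigl((K_p-K_{p_1})\hat f\bigr).\tag{5.5}$$

Suppose that, for every $f\in\mathcal S$, the function $\mu_p(f)$ is a polynomial in $p$ up to $O((p-p_1)^j)$ as $p\downarrow p_1$. This is trivial for $j=0$. Inserting Taylor's formula for $K_p\hat f$ into (5.5) gives the same statement for $j+1$. So $\theta(p)$ has an expansion in integer powers of $p-p_1$ to every order.

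The Puiseux series of $\theta$ is therefore an ordinary convergent power series. For $p$ slightly below $p_1$, its sum is real and positive, and it satisfies the same polynomial equations. So $E_m$ contains a neighborhood of $p_1$, contrary to the choice of $p_1$. $\square$
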